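\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}

\title{Boundary Curves in the Standard Family Cross Only Once:\\
A Short Proof of the Epstein--Keen--Tresser Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epstein, Keen and Tresser proved that the maps
$F_{a,b}:x\mapsto x+a+\frac b{2\pi}\sin(2\pi x)$ with a prescribed rotation
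interval form a contractible set, which is a Lipschitz arc or a lens. We give a
short proof whose main tools are the Hahn--Banach theorem and the residue
theorem. It uses no kneading theory, quasiconformal maps or Teichm\"uller
theory. It also shows that an interval with distinct irrational endpoints is the
rotation interval of exactly one of these maps.
\end{abstract}

\section{Introduction}

The orbits of a non-invertible circle map of degree one can turn at different
mean speeds, and the rotation interval records the range of these speeds. The
usual model for the way this interval varies with parameters is Arnold's
\emph{standard family} \cite{Ar}, whose lifts are
\[
F_{a,b}(x)=x+a+\frac b{2\pi}\sin(2\pi x),\qquad a\in\R,\quad b\ge0 .
\]
Boyland \cite{Bo} and MacKay and Tresser \cite{MaT} described two systems of
curves in the parameter plane, one for each endpoint of the rotation interval.
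Epstein, Keen and Tresser \cite{EKT} proved that the parameters with a given
rotation interval form a contractible set. The difficulty is to show that curves
from the two systems do not meet twice.

In \cite{EKT} the maps at two intersection points are compared. Kneading theory
and the absence of wandering intervals give a topological conjugacy. The local
theory of parabolic points turns it into a quasiconformal equivalence, and the
extremal mapping theorems of Teichm\"uller and Strebel lead to a conformal
conjugacy. We know of no later proof of the whole theorem, but two later
developments are close to it. Levin, Shen and van Strien \cite{LSS1,LSS2} used
holomorphic motions to prove positively oriented transversality for maps with
finite critical orbits; the standard family is treated in \cite{LSS1}, and
\cite{LSS3} deals with hyperbolic and parabolic cycles. Rempe-Gillen and van
Strien \cite{RS} proved a general rigidity theorem, which rests on the
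quasisymmetric rigidity of real maps. They point out, leaving the details to a
sequel, that it implies Conjecture~B of \cite{EKT}: a rotation interval with
distinct irrational endpoints determines the map.

Here we look at one intersection point at a time, and show that the curves
always cross in the same direction. We do not need to know where the critical
orbits go. The parabolic, preperiodic and irrational cases are therefore covered
by one argument, which also yields the conjecture just mentioned.

Several ingredients are borrowed. The analytic step is a form of Thurston's
contraction principle for quadratic differentials \cite{DH}, which also ends the
proof in \cite{EKT}. Its use for transversality is due to Tsujii \cite{Ts},
Levin \cite{Le1} and Epstein \cite{Ep}, among others; see \cite{BBCE} for the
double standard family. Finding a sign by moving a parameter $t$ from $0$ to $1$
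imitates the use of $\det(I-t\mathcal A)$, for a transfer operator $\mathcal A$,
in \cite{Ts,LSS1}. For $t=1$ our measures are versions of the automorphic
measures of exponent $-1$ of Douady and Yoccoz \cite{DY}, which give the
tangents to irrational tongues of homeomorphisms \cite{GY}. For rational maps,
Cauchy transforms of measures and automorphic measures are studied in a related
spirit in \cite{Le2,MC}. Our contribution is the convexity argument of
\S\S\ref{sec:ineq}--\ref{sec:cross}, which gives the direction of crossing with
no finiteness or summability assumption.

The statements are in \S2. In \S3 we derive the theorem from an infinitesimal
rigidity property, and in \S4 we prove that property. The only dynamical results
used without proof are the textbook properties P1 and P2 of the rotation number.

\section{Definitions and statement of the results}

Put $\T=\R/\Z$. A \emph{lift} is a continuous map $F:\R\to\R$ with
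$F(x+1)=F(x)+1$, and $f$ denotes the map that it induces on $\T$. The
\emph{rotation interval} of $F$ is
\[
I(F)=\Big[\inf_x\liminf_{n\to\infty}\frac{F^n(x)}n,\
\sup_x\limsup_{n\to\infty}\frac{F^n(x)}n\Big].
\]
For $I=[\alpha,\beta]$ with $\alpha\le\beta$, let
$R_I=\{(a,b)\in\R\times[0,\infty): I(F_{a,b})=I\}$.

\begin{definition}
An \emph{L-curve} is the graph $a=u(b)$ of a $\frac1{2\pi}$-Lipschitz function
on a closed interval, which may be a point. A \emph{lens} is the closed region
between two L-curves over an interval $[b_0,b_1]$, $b_0<b_1$, that meet at both
ends and nowhere else.
\end{definition}

\begin{theorem}\label{A}
Every $R_I$, $I=[\alpha,\beta]$, is non-empty and contractible. Its shape is as
follows.
\begin{enumerate}
\item If $\alpha=\beta$ is irrational, it is an L-curve.
\item If exactly one of $\alpha,\beta$ is rational, it is an L-curve.
\item If $\alpha<\beta$ are both irrational, it is an L-curve reduced to a point.
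\item If $\alpha$ and $\beta$ are both rational, equal or not, it is a lens.
\end{enumerate}
\end{theorem}

This is Theorem~A of \cite{EKT} together with their Conjecture~B. The case
$\alpha=\beta$ contains their Corollary~C. The rigidity property behind it is
the following.

\begin{theorem}[Infinitesimal rigidity]\label{B}
Let $F=F_{a,b}$ with $b>1$, and let $0\le t\le1$. If a finite real signed
measure $\sigma$ on $\T$ satisfies
\[
F'\sigma=t\,f_*\sigma,\qquad \int d\sigma=\int\sin(2\pi x)\,d\sigma(x)=0,
\]
then $\sigma=0$.
\end{theorem}

If we set
\[
L_t\phi=F'\phi-t\,\phi\circ F,
\]
the first condition says that $\int L_t\phi\,d\sigma=0$ for all smooth $\phi$ on
$\T$.

\begin{convention}
We identify $1$-periodic sets and functions on $\R$ with sets and functions on
$\T$. In a fraction $p/q$, both terms are integers and $q\ge1$.
\end{convention}

\section{Proof of Theorem A, Part I: Real analytic part}

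The material of \S\S\ref{sec:mono}--\ref{sec:curves} is classical
\cite{Ar,Bo,CGT,Mi}. The proofs are short, so we include them.

\subsection{Non-decreasing lifts}\label{sec:mono}

A non-decreasing lift $G$ has a rotation number $\rho(G)=\lim G^n(x)/n$, which
is independent of $x$ and has the following properties \cite[Chapter 3]{ALM}.
\begin{itemize}
\item[P1.] $\rho(G)$ is non-decreasing in $G$, continuous for uniform
convergence, and invariant under conjugation by invertible lifts. Also
$\rho(G+1)=\rho(G)+1$.
\item[P2.] If $G^q(x)\ge x+p$ for some $x$, then $\rho(G)\ge p/q$. The same
holds with both inequalities reversed.
\end{itemize}
Every lift $F$ lies between the non-decreasing lifts
\[
F^-(x)=\min_{y\ge x}F(y),\qquad F^+(x)=\max_{y\le x}F(y).
\]
Let $K^\pm=\{x:F(x)=F^\pm(x)\}$. A point where the maximum is attained belongs
to $K^+$, so
\begin{equation}\label{eq:attain}
\text{for each $x$ there is $y\in K^+$ with $y\le x$ and $F(y)=F^+(x)$.}
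\end{equation}
Conjugation by $x\mapsto-x$ exchanges the upper and lower maps and takes
$F_{a,b}$ to $F_{-a,b}$. When a statement is made for both signs, we therefore
prove it only for $+$.

\begin{lemma}\label{interval}
$I(F)=[\rho(F^-),\rho(F^+)]$.
\end{lemma}

\begin{proof}
Since $F^n\le(F^+)^n$, no orbit has speed greater than $\rho(F^+)$. By
\eqref{eq:attain}, $F(K^+)=\R$. Hence $K^+$ contains arbitrarily long orbit
segments and, being compact in $\T$, a whole forward orbit. This is also an
orbit of $F^+$, so its speed is $\rho(F^+)$.
\end{proof}

\subsection{The boundary curves}\label{sec:curves}

Write $\rho^\pm(a,b)=\rho(F^\pm_{a,b})$. By P1, for each $\omega\in\R$ and
$b\ge0$,
\[
\{a:\rho^\pm(a,b)=\omega\}=[\,l^\pm_\omega(b),\,r^\pm_\omega(b)\,]
\]
is a non-empty compact interval. The graphs of $l^\pm_\omega$ and $r^\pm_\omega$
are the \emph{boundary curves}.

\begin{lemma}\label{curves}
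\begin{enumerate}
\item The boundary curves are L-curves.
\item $(F_{a,b}^\pm)^q\le\id+p$ if $a=l^\pm_{p/q}(b)$, and
$(F_{a,b}^\pm)^q\ge\id+p$ if $a=r^\pm_{p/q}(b)$.
\item If $\omega$ is rational and $b>0$, then $l^\pm_\omega(b)<r^\pm_\omega(b)$.
If $\omega$ is irrational, then $l^\pm_\omega=r^\pm_\omega$.
\item As $b\to\infty$, $l^-_\omega(b)\to+\infty$ and $r^+_\omega(b)\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from $F_{a-\delta,b'}\le F_{a,b}\le F_{a+\delta,b'}$, where
$\delta=|b-b'|/2\pi$. The inequalities in statement 2 hold by P2 for
$a<l^\pm_{p/q}(b)$ and $a>r^\pm_{p/q}(b)$ respectively, and pass to the limit.

If $l^+_{p/q}(b)=r^+_{p/q}(b)=a$, then $(F^+)^q=\id+p$ for $F=F_{a,b}$. So $F^+$
is injective, which forces $F^+=F$. Then $F^q=\id+p$ on all of $\C$. This is
impossible for $b>0$, since $F'$ has a complex zero.

Conversely, suppose $\rho(G-\eps)=\rho(G+\eps)=\omega$ for a non-decreasing lift
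$G$ and some $\eps>0$. The pigeonhole principle, applied to an orbit, gives
$x,p,q$ with $|G^q(x)-x-p|<\eps$. Then
\[
(G-\eps)^q(x)\le G^q(x)-\eps<x+p<G^q(x)+\eps\le(G+\eps)^q(x),
\]
and $\omega=p/q$ by P2. This proves statement 3.

Finally, P2 with $q=1$ and $x=\pm\frac14$ gives $\rho^+>a+\frac b{2\pi}-1$ and
$\rho^-<a-\frac b{2\pi}+1$, whence statement 4.
\end{proof}

We can now state the crossing property from which Theorem \ref{A} will be read
off.

\begin{theorem}[Single crossing]\label{C}
Suppose that either
\begin{itemize}
\item[(i)] $e^-\in\{l^-_\alpha,r^-_\alpha\}$ and $e^+\in\{l^+_\beta,r^+_\beta\}$
with $\alpha<\beta$, or
\item[(ii)] $e^-=l^-_{p/q}$ and $e^+=r^+_{p/q}$.
\end{itemize}
Then there is $b_*>1$ such that $e^-<e^+$ on $(0,b_*)$ and $e^->e^+$ on
$(b_*,\infty)$.
\end{theorem}

\subsection{Linear inequalities on a boundary curve}\label{sec:ineq}

Let $F=F_{a,b}$ with $b>1$. Its critical points are $\pm c+\Z$, where
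$\frac14<c<\frac12$. It increases on $[-c,c]$ and decreases on $[c,1-c]$. Define
$d\in(-c,c)$ by $F(d)=F(c)-1$. Then
\begin{equation}\label{eq:K}
K^+=[d,c]+\Z,\qquad K^-=[-c,-d]+\Z .
\end{equation}
In particular $F'\ge0$ on $K^\pm$, and $F'>0$ on $K^+\cap K^-$. Off $K^+$, the
map $F^+$ takes its values in $F(c)+\Z$.

We represent a direction $(\xi,\eta)$ in the parameter plane by the function
\[
v(x)=\xi+\frac\eta{2\pi}\sin(2\pi x),\qquad\text{so that}\qquad
F+sv=F_{a+s\xi,\,b+s\eta}.
\]
In the next two lemmas we fix a sign $\pm$, let $e$ be $l^\pm_\omega$ or
$r^\pm_\omega$, and assume $a=e(b)$. The letter $\phi$ denotes a smooth real
function on $\T$.

\begin{lemma}\label{push}
If $v+L_1\phi>0$ on $K^\pm$ for some $\phi$, then
\[
s\,\big(a+s\xi-e(b+s\eta)\big)>0\qquad\text{for all small }s\ne0 .
\]
\end{lemma}

\begin{proof}
Put $u=v+L_1\phi$ and choose $\eps>0$ with $u>2\eps$ on $K^+$. For small $s$ the
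lift $h_s=\id+s\phi$ is invertible, and, uniformly on $\R$,
\[
G_s:=h_s^{-1}\circ(F+sv)\circ h_s=F+su+O(s^2).
\]
As $h_s$ is increasing, it also conjugates the upper maps. Thus
$\rho(G_s^+)=\rho^+(a+s\xi,b+s\eta)$.

For small $s>0$ we have $G_s\ge F+\eps s$ on $K^+$, and so
$G_s^+\ge F^++\eps s$ by \eqref{eq:attain}. Therefore
$\rho(G_s^+)\ge\rho^+(a+\eps s,b)$. The right side is at least $\omega$, and
exceeds $\omega$ if $e=r^+_\omega$. Hence $a+s\xi\ge e(b+s\eta)$.

For small $s<0$ we have $G_s\le F^++\eps s$ everywhere. This follows from the
expansion where $u>2\eps$, and on the rest of $\T$ from the fact that $F^+-F$
has a positive lower bound there. Therefore
$\rho(G_s^+)\le\rho^+(a+\eps s,b)$. The right side is at most $\omega$, and is
less than $\omega$ if $e=l^+_\omega$. Hence $a+s\xi\le e(b+s\eta)$.

The hypothesis still holds with $\xi$ slightly decreased, so both inequalities
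are strict.
\end{proof}

\begin{lemma}\label{trap}
For $0\le t\le1$, no $\phi$ satisfies $L_t\phi>0$ on $K^\pm$.
\end{lemma}

\begin{proof}
Suppose $t\,\phi\circ F<F'\phi$ on $K^+$. Evaluating at $c$ gives $t>0$ and
$\phi(F(c))<0$. So the closed set $N=\{\phi\le0\}$ is non-empty. Moreover
$\phi(F^+(x))<0$ for every $x\in N$: by the inequality if $x\in K^+$, and
because $F^+(x)\in F(c)+\Z$ otherwise.

If $N=\R$, then $\phi<0$ everywhere, since $F^+$ is onto. Then
$F'/|\phi\circ F|<1/|\phi|$ on $[d,c]$, and
\[
\int_0^1\frac{dx}{|\phi|}=\int_d^c\frac{F'\,dx}{|\phi\circ F|}
<\int_d^c\frac{dx}{|\phi|},
\]
which is absurd because $c-d<1$. So the components of $N$ in $\R$ have length
less than $1$.

By compactness there is $\eps>0$ such that $F^++s$ maps $N$ into $N$ whenever
$|s|\le\eps$. Fix $x\in N$. For each $n$ the path $s\mapsto(F^++s)^n(x)$,
$|s|\le\eps$, stays in one component of $N$, so its diameter is less than $1$.
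Hence $\rho^+(a+s,b)=\omega$ for $|s|\le\eps$. But $a$ is an endpoint of the
interval where $\rho^+(\cdot,b)=\omega$.
\end{proof}

\subsection{Intersections of the boundary curves: measures}

\begin{lemma}\label{distinct}
Let $e^\pm$ be as in Theorem \ref{C}, let $a=e^-(b)=e^+(b)$ with $b>1$, and let
$0\le t\le1$. No finite positive measure $\mu\ne0$ on $K^+\cap K^-\subset\T$
satisfies $F'\mu=t\,f_*\mu$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the support of such a measure. Since $F'>0$ on $\Lambda$, we
have $t>0$ and $f(\Lambda)=\Lambda$. The orbits in $\Lambda$ are common to $F^-$
and $F^+$, so $\rho(F^-)=\rho(F^+)$. This settles case (i).

In case (ii) put $g=F^q-p$. By Lemma \ref{curves}(2), $g=\id$ on $\Lambda$. As
$g$ is analytic and $g'(c)=0$, the set $\Lambda\subset\T$ is finite, and $f$
permutes it. Multiplying the relations $F'(f(x))\,\mu\{f(x)\}=t\,\mu\{x\}$ along
an orbit, we get $g'(x)=t^q\le1$ for $x\in\Lambda$.

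Since $\pm c\notin\Lambda$, each point of $\Lambda$ has a right neighborhood in
$K^+$ and a left neighborhood in $K^-$, by \eqref{eq:K}. Also $F$ is increasing
near $\Lambda$. So Lemma \ref{curves}(2) gives $g\ge\id$ just to the right of
$x$ and $g\le\id$ just to the left. It follows that $g'(x)=1$, $g''(x)=0$ and
$g'''(x)\ge0$. The Schwarzian derivative $Sg=g'''/g'-\frac32(g''/g')^2$ is thus
non-negative at $x$. On the other hand, with $u=b\cos2\pi x$,
\[
(F')^2\,SF=2\pi^2(u^2-2u-3b^2)\le4\pi^2b(1-b)<0
\]
off the critical points, and the chain rule
$S(G\circ H)=(SG\circ H)(H')^2+SH$ gives $Sg(x)<0$.
\end{proof}

\subsection{Intersections of the boundary curves: uniqueness}\label{sec:cross}

We prove Theorem \ref{C}, assuming Theorem \ref{B}. For $b\le1$ we have
$F^-=F^+$. So the continuous function $D=e^--e^+$ is negative on $(0,1]$, by P1
in case (i) and by Lemma \ref{curves}(3) in case (ii). It is positive for large
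$b$ by Lemma \ref{curves}(4). It is enough to show that $D$ passes strictly from
negative to positive at each zero, since the zeros are then isolated and there
cannot be two consecutive ones.

Fix a zero $b>1$, and put $a=e^-(b)=e^+(b)$. For $0\le t\le1$, let $V_t$ be the
convex set of directions $v=\xi+\frac\eta{2\pi}\sin2\pi x$ for which there are
smooth functions $\phi^+,\phi^-$ on $\T$ with
\begin{equation}\label{eq:sep}
v+L_t\phi^+>0\ \text{ on }K^+,\qquad -v+L_t\phi^->0\ \text{ on }K^- .
\end{equation}

\emph{Step 1: $V_t$ is not empty.} Otherwise the pairs
$(v+L_t\phi^+,-v+L_t\phi^-)$ form a linear subspace of $C(K^+)\times C(K^-)$
that misses the open convex cone of pairs of strictly positive functions. By the
Hahn--Banach and Riesz theorems, this subspace is annihilated by a pair of
finite positive measures $\mu^\pm$ on $K^\pm\subset\T$, not both zero. Varying
$\phi^+$, $\phi^-$ and $v$ separately, we find
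\[
F'\mu^\pm=t\,f_*\mu^\pm,\qquad \int v\,d\mu^+=\int v\,d\mu^-
\quad\text{for every direction }v .
\]
Theorem \ref{B}, applied to $\mu^+-\mu^-$, gives $\mu^+=\mu^-$. This contradicts
Lemma \ref{distinct}.

\smallskip
\emph{Step 2: $\eta>0$ on $V_t$.} If $v$ were constant in \eqref{eq:sep}, then
$L_t\phi^+>0$ on $K^+$ or $L_t\phi^->0$ on $K^-$, according as $v\le0$ or
$v\ge0$. Lemma \ref{trap} forbids this. So $\eta$ does not vanish on $V_t$ and,
by convexity, has one sign there. This sign is locally constant in $t$, because
an element of $V_t$ belongs to $V_{t'}$ for all $t'$ near $t$. It can therefore
be computed at $t=0$. Since $L_0\phi(\pm c)=0$, the inequalities \eqref{eq:sep}
then give $v(c)>0>v(-c)$. As $\sin2\pi c>0$, we get $\eta>0$.

\smallskip
\emph{Step 3: the crossing.} Take $v\in V_1$. Apply Lemma \ref{push} to
$e^+,v,s$ and to $e^-,-v,-s$. For small $s\ne0$,
\[
s\,\big(a+s\xi-e^+(b+s\eta)\big)>0,\qquad
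s\,\big(e^-(b+s\eta)-a-s\xi\big)>0 .
\]
Adding gives $s\,D(b+s\eta)>0$ with $\eta>0$, as required. \qed

\subsection{The shape of $R_I$}

We deduce Theorem \ref{A} from Theorem \ref{C}. By Lemma \ref{interval}, $R_I$
is given by $m(b)\le a\le M(b)$, where
\[
m=\max(l^-_\alpha,l^+_\beta),\qquad M=\min(r^-_\alpha,r^+_\beta).
\]
Both functions are $\frac1{2\pi}$-Lipschitz.

Suppose first that $\alpha<\beta$. Then $R_I$ lies in $b>1$, and
\[
M-m=\min\big(r^-_\alpha-l^+_\beta,\ \ r^+_\beta-l^-_\alpha,\ \
r^-_\alpha-l^-_\alpha,\ \ r^+_\beta-l^+_\beta\big).
\]
By Theorem \ref{C}, the first two entries have the signs of $b-b_0$ and $b_1-b$
respectively, for some $b_0,b_1>1$. The last two are non-negative, and their sum
equals the sum of the first two. Evaluating this equality at $b_0$ and using
Lemma \ref{curves}(3), we see that $b_0=b_1$ if $\alpha$ and $\beta$ are both
irrational, and that $b_0<b_1$ otherwise. So $M-m$ is non-negative exactly on
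$[b_0,b_1]$, and it vanishes at $b_0$ and $b_1$. In between it is positive if
$\alpha$ and $\beta$ are both rational, and zero if not. This proves statements
2 and 3, and statement 4 for $\alpha<\beta$.

If $\alpha=\beta=p/q$, then $m=l^-_{p/q}$ and $M=r^+_{p/q}$, because
$\rho^-\le\rho^+$. These functions agree at $b=0$. By case (ii) of Theorem
\ref{C}, $R_I$ is a lens over $[0,b_*]$.

If $\alpha=\beta=\omega$ is irrational, write
$e^\pm=l^\pm_\omega=r^\pm_\omega$. Then $R_I$ is the graph of $e^+$ over
$J=\{b:e^-(b)=e^+(b)\}$. This set contains $[0,1]$ and is compact by Lemma
\ref{curves}(4). Let $b\in J$ and $0<b'<b$. For every $\theta<\omega$ we have
$r^-_\theta(b)<e^-(b)=e^+(b)$, and so $r^-_\theta(b')<e^+(b')$ by Theorem
\ref{C}. Thus $\omega\le\rho^-\le\rho^+=\omega$ at the point $(e^+(b'),b')$, and
$b'\in J$. Hence $J$ is an interval and $R_I$ is an L-curve.

L-curves are contractible, and a lens retracts by deformation onto either of its
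sides along the lines $b=\text{constant}$. \qed

\section{Proof of Theorem A, Part II: Complex analytic part}

It remains to prove Theorem \ref{B}. Let $F$, $t$ and $\sigma$ be as in its
statement. The entire function $F$ induces a holomorphic self-map $f$ of the
cylinder $\C/\Z$. All zeros of $F'(z)=1+b\cos2\pi z$ are real, since $b>1$. We
write $dA$ for area measure and $\|\cdot\|$ for the norm of $L^1(\C/\Z,dA)$.

\subsection{Cauchy transforms on the cylinder}

Let $k(z)=\pi\cot\pi z$, and for non-real $z$ put
\[
Q(z)=\int k(z-x)\,d\sigma(x),\qquad P(z)=\int k(z-F(x))\,d\sigma(x).
\]
Both functions commute with complex conjugation. For $\Im z>0$ we have
$k(z)=-\pi i-2\pi i\sum_{n\ge1}e^{2\pi inz}$. Since $\sigma$ has total mass
zero,
\begin{equation}\label{eq:series}
Q(z)=-2\pi i\sum_{n\ge1}e^{2\pi inz}\int e^{-2\pi inx}\,d\sigma(x)
\qquad(\Im z>0),
\end{equation}
and $P$ has the same expansion with $f_*\sigma$ in place of $\sigma$. So $P$ and
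$Q$ are $O(e^{-2\pi|\Im z|})$ at the ends of the cylinder. As $k$ is locally
integrable for area, Fubini's theorem now gives $\|P\|<\infty$.

\begin{lemma}\label{mult}
$F'Q=tP$.
\end{lemma}

\begin{proof}
The hypothesis $F'\sigma=tf_*\sigma$ gives
$tP(z)=\int F'(x)k(z-x)\,d\sigma(x)$. We use the identity
\begin{equation}\label{eq:trig}
(\cos2\pi z-\cos2\pi x)\cot\pi(z-x)=-(\sin2\pi z+\sin2\pi x).
\end{equation}
It shows that
$F'(z)Q(z)-tP(z)=-\pi b\int(\sin2\pi z+\sin2\pi x)\,d\sigma(x)=0$.
\end{proof}

Since $f$ has Jacobian $|F'|^2$, a change of variables yields
\begin{equation}\label{eq:area}
\int_{\C/\Z}\ \sum_{f(z)=w}\Big|\frac{Q(z)}{F'(z)}\Big|\,dA(w)
=\|F'Q\|=t\,\|P\|<\infty .
\end{equation}

\begin{lemma}\label{transfer}
For almost every $w$,
$\displaystyle\ P(w)=\sum_{f(z)=w}\frac{Q(z)}{F'(z)}$.
\end{lemma}

\begin{proof}
Let $C_n=\{|\Im z|<n\}\subset\C/\Z$. Take $w$ non-real and off the curves
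$f(\partial C_n)$, $n\ge1$; this excludes a null set. The preimages of $w$ are
non-real, hence not critical. For $x\in\T$, the function
$z\mapsto k(z-x)\,k(w-F(z))$ has a simple pole at $x$ with residue $k(w-F(x))$.
Its other poles lie at the preimages $z$ of $w$, with residues
$-k(z-x)/F'(z)$. Apply the residue theorem on $C_n$ and integrate against
$\sigma$:
\[
P(w)-\sum_{z\in C_n,\ f(z)=w}\frac{Q(z)}{F'(z)}
=\frac1{2\pi i}\int_{\partial C_n}Q(z)\,k(w-F(z))\,dz=:E_n(w).
\]
The kernel $k$ is bounded on the cylinder outside a neighborhood of its simple
pole. So for compact $W$, the integral $\int_W|k(w-\zeta)|\,dA(w)$ is bounded
independently of $\zeta$. The decay of $Q$ gives
$\int_W|E_n|\,dA=O(e^{-2\pi n})$. These bounds are summable, so $E_n\to0$ almost
everywhere. The series in the statement converges absolutely almost everywhere
by \eqref{eq:area}, and the lemma follows.
\end{proof}

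\subsection{Proof of Theorem B}

Suppose that $P\not\equiv0$. By symmetry, $P$ vanishes identically on neither
half of the cylinder, so its zeros there are isolated. Lemma \ref{transfer},
the triangle inequality and \eqref{eq:area} give $\|P\|\le t\|P\|$. Hence $t=1$,
and the triangle inequality is an equality for almost every $w$. For almost
every $w$, therefore, each term $Q(z)/F'(z)=P(z)/F'(z)^2$ of the series is a
non-negative multiple of its sum $P(w)$. Preimages of null sets under $f$ are
null, so
\[
H(z)=\frac{P(z)}{F'(z)^2\,P(F(z))}
\]
is real almost everywhere.

Now $\Im F(x+iy)=y+\frac b{2\pi}\cos(2\pi x)\sinh(2\pi y)$ is positive on the
half-strip $|x|<\frac14$, $y>0$. There $H$ is meromorphic and real, hence
constant. On the imaginary axis this gives
\[
P(iy)=H\cdot F'(iy)^2\,P(F(iy))=O\big(e^{4\pi y-b\sinh2\pi y}\big)
\qquad(y\to+\infty).
\]
But in the upper half of the cylinder $P$ is a non-zero power series in
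$e^{2\pi iz}$, and cannot decay faster than every exponential.

This contradiction shows that $P\equiv0$, and then $Q\equiv0$ by Lemma
\ref{mult}. By \eqref{eq:series}, the Fourier coefficients of $\sigma$ of
positive index vanish. Since $\sigma$ is real and has total mass zero, so do all
the others, and $\sigma=0$. The proof of Theorem \ref{A} is complete. \qed

\section{Concluding remarks}

The measures $\mu^\pm$ of \S\ref{sec:cross} take the place of the critical
orbits. They come from a separation theorem and need not be constructed or
described, and their Cauchy transforms are locally integrable whatever their
supports. This is why parabolic cycles and infinite critical orbits, which in
\cite{EKT} call for \'Ecalle cylinders and infinite dimensional Teichm\"uller
spaces, need no separate treatment.

The proof still depends on the global holomorphic extension of the maps, through
\eqref{eq:trig} and Lemma \ref{transfer}. It does not address the two
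conjectures at the end of \cite{EKT}, on the internal structure of the lenses
and on the level sets of topological entropy. These involve orbits that visit
the decreasing branch, which play no part here.

\begin{thebibliography}{BBCE}

\bibitem[ALM]{ALM} L. Alsed\`a, J. Llibre and M. Misiurewicz,
\emph{Combinatorial Dynamics and Entropy in Dimension One}, 2nd ed., World
Scientific, 2000.

\bibitem[Ar]{Ar} V. I. Arnold, Small denominators I. Mappings of the
circumference onto itself, \emph{Amer. Math. Soc. Transl.} (2) 46 (1965),
213--284.

\bibitem[BBCE]{BBCE} K. Banerjee, X. Buff, J. Canela and A. Epstein, Tips of
tongues in the double standard family, arXiv:1903.01795.

\bibitem[Bo]{Bo} P. Boyland, Bifurcations of circle maps: Arnol'd tongues,
bistability and rotation intervals, \emph{Comm. Math. Phys.} 106 (1986),
353--381.

\bibitem[CGT]{CGT} A. Chenciner, J.-M. Gambaudo and C. Tresser, Une remarque sur
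la structure des endomorphismes de degr\'e 1 du cercle, \emph{C. R. Acad. Sci.
Paris S\'er. I} 299 (1984).

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological
characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

\bibitem[DY]{DY} R. Douady and J.-C. Yoccoz, Nombre de rotation des
diff\'eomorphismes du cercle et mesures automorphes, \emph{Regul. Chaotic Dyn.}
4 (1999), no.~4, 19--38.

\bibitem[Ep]{Ep} A. Epstein, Transversality in holomorphic dynamics, manuscript,
University of Warwick.

\bibitem[EKT]{EKT} A. Epstein, L. Keen and C. Tresser, The set of maps
$F_{a,b}:x\mapsto x+a+\frac b{2\pi}\sin(2\pi x)$ with any given rotation
interval is contractible, \emph{Comm. Math. Phys.} 173 (1995), 313--333;
arXiv:math/9405216.

\bibitem[GY]{GY} N. Goncharuk and M. Yampolsky, Authomorphic measures with
negative exponents for multicritical circle maps, arXiv:2404.03780.

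\bibitem[Le1]{Le1} G. Levin, On an analytic approach to the Fatou conjecture,
\emph{Fund. Math.} 171 (2002), 177--196.

\bibitem[Le2]{Le2} G. Levin, Fixed points of the Ruelle--Thurston operator and
the Cauchy transform, arXiv:2002.03430.

\bibitem[LSS1]{LSS1} G. Levin, W. Shen and S. van Strien, Monotonicity of
entropy and positively oriented transversality for families of interval maps,
arXiv:1611.10056.

\bibitem[LSS2]{LSS2} G. Levin, W. Shen and S. van Strien, Positive
transversality via transfer operators and holomorphic motions with applications
to monotonicity for interval maps, \emph{Nonlinearity} 33 (2020), 3970--4012.

\bibitem[LSS3]{LSS3} G. Levin, W. Shen and S. van Strien, Transversality in the
setting of hyperbolic and parabolic maps, arXiv:1901.09941.

\bibitem[MaT]{MaT} R. S. MacKay and C. Tresser, Transition to topological chaos
for circle maps, \emph{Physica D} 19 (1986), 206--237.

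\bibitem[MC]{MC} P. Makienko and C. Cabrera, On automorphic measures, Lyapunov
exponents and instability of rational maps, arXiv:2606.10007.

\bibitem[Mi]{Mi} M. Misiurewicz, Twist sets for maps of the circle,
\emph{Ergodic Theory Dynam. Systems} 4 (1984), 391--404.

\bibitem[RS]{RS} L. Rempe-Gillen and S. van Strien, Density of hyperbolicity for
classes of real transcendental entire functions and circle maps, \emph{Duke
Math. J.} 164 (2015), 1079--1137; arXiv:1005.4627.

\bibitem[Ts]{Ts} M. Tsujii, A simple proof for monotonicity of entropy in the
quadratic family, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 925--933.

\end{thebibliography}
\end{document}
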